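\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\BigCone}{Big}
\newcommand{\R}{\mathbb R}
\newcommand{\Zint}{\mathring Z}

\begin{document}

\title{A short comparison of Weyl and Zariski chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer and Funke proved three theorems about the Zariski chambers and the simple Weyl chambers of a K3 surface: a criterion for the two families to agree, criteria for inclusions between their members, and a bijection between them. We give short proofs of all three. About Zariski decompositions we use only that they exist and are unique. We never compute one, and we do not need the structure theory of Zariski chambers.
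\end{abstract}

\section*{Introduction}

This note gives a short proof of the results of Bauer and Funke \cite{BF} that compare two ways of dividing the big cone of a K3 surface. The first way, introduced by Bauer, K\"uronya and Szemberg \cite{BKS}, groups big classes by the support of the negative part of their Zariski decomposition. The second groups them by the signs of their intersection numbers with the $(-2)$-curves.

In more detail, let $S$ be a set of $(-2)$-curves on a complex projective K3 surface. Let $Z_S$ be the set of big classes whose negative part has exactly the curves of $S$ as components, and let $\Zint_S$ be its interior. Let $W_S$ be the set of big classes that are negative on the curves of $S$ and positive on the remaining $(-2)$-curves. The non-empty sets $Z_S$ are the \emph{Zariski chambers}, and the non-empty sets $W_S$ are the \emph{simple Weyl chambers}. We call a set of curves \emph{negative definite} if it is finite and has negative definite intersection matrix; the empty set is included. The basic result of \cite{BF} is the following.

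\begin{introtheorem}[Bauer--Funke]\label{intro-equality}
On a K3 surface, the simple Weyl chambers are exactly the interiors of the Zariski chambers if and only if no two $(-2)$-curves have intersection number~$1$. This condition holds on some K3 surfaces and fails on others.
\end{introtheorem}

The criterion has a refinement that treats each chamber separately.

\begin{introtheorem}[Bauer--Funke]\label{intro-inclusions}
Let $S$ be a negative definite set of $(-2)$-curves on a K3 surface.
\begin{itemize}
\item[\rm(i)] The inclusion $W_S\subset Z_S$ holds if and only if every curve $C'\notin S$ for which $S\cup\{C'\}$ is negative definite is disjoint from all curves of $S$.
\item[\rm(ii)] The inclusion $\Zint_S\subset W_S$ holds if and only if no two curves of $S$ have intersection number~$1$.
\end{itemize}
\end{introtheorem}

Whether or not the two families agree, they are indexed by the same sets.

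\begin{introtheorem}[Bauer--Funke]\label{intro-bijection}
On a K3 surface, $Z_S\mapsto W_S$ is a bijection from the Zariski chambers to the simple Weyl chambers.
\end{introtheorem}

Rams and Szemberg \cite{RS} extended the criterion of Theorem~\ref{intro-equality} to all smooth projective surfaces. Hanumanthu and Ray \cite{HR} did the same for Theorems~\ref{intro-inclusions} and~\ref{intro-bijection}. They also replaced a case analysis of A-D-E diagrams, whose details are omitted in \cite{BF}, by a uniform choice of coefficients. Denisi \cite{Den} carried the comparison over to irreducible holomorphic symplectic manifolds.

The proofs in \cite{BF,RS,HR} share a plan. To tell two chambers apart, one builds a class through its Zariski decomposition: one first finds a nef class orthogonal to a given set of curves, and then adjusts the coefficients of a negative part. All three papers rely on the description of the boundary or the interior of a Zariski chamber in \cite[Props.~1.7, 1.8]{BKS}, and \cite{BF,HR} also use the classification of chambers in \cite[Prop.~1.1]{BFN}. We avoid these constructions and these results by means of two observations.
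\begin{itemize}
\item The chamber $Z_S$ is stable under adding a curve of $S$, but $W_S$ is not if two curves of $S$ meet. This proves necessity in Theorem~\ref{intro-equality}, with no linear system to solve, and it also proves necessity in Theorem~\ref{intro-inclusions}(ii).
\item If $C\in S$ meets $C'\notin S$, then $D\cdot(C+2C')\ge0$ for all $D\in Z_S$. But the intersection numbers of a big class with a negative definite set can be prescribed freely. Taking $D\cdot C=-3$ and $D\cdot C'=1$ proves necessity in Theorem~\ref{intro-inclusions}(i).
\end{itemize}
The sufficiency arguments are shortened versions of those in \cite{BF}. We prove Theorems~\ref{intro-inclusions} and~\ref{intro-bijection} on arbitrary surfaces, as in \cite{HR}, since this takes no extra work.

\section{The two decompositions}\label{sect-chambers}

Throughout, $X$ is a smooth complex projective surface. Curves are reduced and irreducible, and a curve $C$ is \emph{negative} if $C^2<0$. Divisors have real coefficients, and classes are taken in $\NS_\R(X)$. A divisor is \emph{supported on} a set $S$ if it is a linear combination of curves of $S$. We use two standard facts.
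\begin{itemize}
\item[(A)] The ample cone $\Amp(X)$ is open, and a class is big if and only if it is the sum of an ample class and an effective divisor \cite[Sects.~1.3 and 2.2]{PAG}.
\item[(Z)] Every big class has a unique \emph{Zariski decomposition} $D=P+N$. Here $P$ is a nef class, and $N$ is an effective divisor whose components form a negative definite set and are orthogonal to $P$. See \cite{Zar,Fuj}, and \cite[Theorem~7-3-1]{KMM} for real coefficients.
\end{itemize}
On a K3 surface the negative curves are the $(-2)$-curves, by adjunction. Two distinct members $C_1,C_2$ of a negative definite set then satisfy $4-(C_1\cdot C_2)^2>0$, so that
\begin{equation}\label{zero-one}
   C_1\cdot C_2\in\{0,1\}.
\end{equation}

\paragraph{Zariski chambers.}
For a big class $D$ with Zariski decomposition $P+N$, let $\Neg(D)$ be the set of components of $N$. For a set $S$ of negative curves put
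\[
   Z_S=\{D\in\BigCone(X)\mid \Neg(D)=S\}.
\]
The Zariski chambers are the non-empty sets $Z_S$. (Remark~\ref{rem-definition} matches this with the indexing used in \cite{BKS}.) We need three direct consequences of the definition. The second is familiar from the description of chambers as cones, cf.\ \cite[Prop.~1.1]{BS}.

\begin{lemma}\label{lemma-zariski}
Let $D\in Z_S$.
\begin{itemize}
\item[\rm(a)] If $C\notin S$ is a curve, then $D\cdot C\ge0$. The inequality is strict if $D\in\Zint_S$.
\item[\rm(b)] If $C\in S$ and $t\ge0$, then $D+tC\in Z_S$. If moreover $D\in\Zint_S$, then $D+tC\in\Zint_S$.
\item[\rm(c)] If the curves of $S$ are pairwise disjoint, then $D\cdot C<0$ for all $C\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=P+N$ be the Zariski decomposition.

(a) Both $P\cdot C$ and $N\cdot C$ are non-negative. If $D\in\Zint_S$ and $H$ is ample, then $D-\varepsilon H\in Z_S$ for some $\varepsilon>0$, so $D\cdot C\ge\varepsilon H\cdot C>0$.

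(b) The class $D+tC$ is big, and $P+(N+tC)$ satisfies the conditions in (Z). It follows that the open set $\Zint_S+tC$ lies in $Z_S$, hence in $\Zint_S$.

(c) We have $D\cdot C=aC^2$, where $a>0$ is the coefficient of $C$ in $N$.
\end{proof}

\paragraph{Weyl chambers.}
The simple Weyl chambers are by definition the connected components of $\BigCone(X)\setminus\bigcup C^\perp$, where $C$ runs through the negative curves. For a set $S$ of negative curves, let $W_S$ be the set of big classes $D$ with $D\cdot C<0$ for $C\in S$ and $D\cdot C>0$ for all other negative curves $C$. Lemma~\ref{lemma-zariski}(a) shows that
\begin{equation}\label{S-in-Neg}
   S\subset\Neg(D)\qquad\text{for all }D\in W_S.
\end{equation}

\begin{lemma}\label{lemma-weyl}
The sets $W_S$ are open, and the non-empty ones are the simple Weyl chambers.
\end{lemma}

\begin{proof}
Write $D\in W_S$ as an ample class plus an effective divisor $E$. On the neighbourhood $\Amp(X)+E$ of $D$, all classes are big and are positive on every curve that is not a component of $E$. Only finitely many strict inequalities remain, and they persist near $D$. So $W_S$ is open. The sets $W_S$ are also convex and they partition $\BigCone(X)\setminus\bigcup C^\perp$, which gives the second claim.
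\end{proof}

\paragraph{The comparison.}
This is already enough for the criterion in Theorem~\ref{intro-equality}. The surfaces required by its last sentence are given in Sect.~\ref{sect-examples}.

\begin{theorem}\label{thm-equality}
On a K3 surface, the simple Weyl chambers are exactly the interiors of the Zariski chambers if and only if no two $(-2)$-curves have intersection number~$1$.
\end{theorem}

\begin{proof}
Fix an ample class $H$. Suppose that $C_1,C_2$ are $(-2)$-curves with $C_1\cdot C_2=1$. As in \cite{BF}, consider $D=H+k(C_1+C_2)$. Since $D\cdot C_i=H\cdot C_i-k$, this class lies in $W=W_{\{C_1,C_2\}}$ for large $k$. If $W$ were equal to some $\Zint_T$, then we would have $C_2\in T$ by \eqref{S-in-Neg}, and so $D+kC_2\in W$ by Lemma~\ref{lemma-zariski}(b). This is impossible, because
\[
   (D+kC_2)\cdot C_1=H\cdot C_1>0.
\]

Suppose now that there is no such pair. By \eqref{zero-one}, every negative definite set consists of pairwise disjoint curves. Lemma~\ref{lemma-zariski}(a) and (c) then give $\Zint_S\subset W_S$ for all $S$, and they show that $\Neg(D)=\{C\mid D\cdot C<0\}$ for every big class $D$. The latter implies $W_S\subset Z_S$. As $W_S$ is open, we get $W_S=\Zint_S$. Finally, if $Z_S$ is non-empty then so is $W_S$, which contains $H+k\sum_{C\in S}C$ for large $k$.
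\end{proof}

For the other two theorems we need a supply of big classes. The case $d_C=-1$ of the next lemma occurs in the proof of \cite[Theorem~1.3]{BF}. Choosing the ample class after the numbers $d_C$ allows them to have either sign.

\begin{lemma}\label{lemma-prescribe}
Let $T$ be a negative definite set, and let $d_C$, for $C\in T$, be any real numbers. Then there is a big class $D=H+E$, with $H$ ample and $E$ effective and supported on $T$, such that
\[
   D\cdot C=d_C\ \text{ for }C\in T,\qquad D\cdot C>0\ \text{ for all curves }C\notin T.
\]
\end{lemma}

\begin{proof}
Take $H$ ample with $H\cdot C\ge d_C$ for all $C\in T$. The intersection matrix of $T$ is invertible, so there is a divisor $E$ supported on $T$ with $E\cdot C=d_C-H\cdot C\le0$ for all $C\in T$. It is effective by Lemma~\ref{lemma-negativity}. Hence $D=H+E$ is big, and $D\cdot C\ge H\cdot C>0$ for $C\notin T$.
\end{proof}

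The following statement contains Theorem~\ref{intro-bijection}. That $Z_S$ meets $W_S$ is also shown in \cite[Sect.~3]{HR}, by constructing a Zariski decomposition. We use instead the well-known minimality of the negative part (cf.\ \cite{Bau}), which we derive in the case needed.

\begin{theorem}\label{thm-bijection}
Let $S$ be a set of negative curves on $X$. If $S$ is negative definite, then $\Zint_S\cap W_S\ne\varnothing$. Otherwise $Z_S=W_S=\varnothing$. In particular, $Z_S\mapsto W_S$ is a bijection from the Zariski chambers to the simple Weyl chambers.
\end{theorem}

\begin{proof}
If $D$ lies in $Z_S$ or in $W_S$, then $S\subset\Neg(D)$, so $S$ is negative definite.

Conversely, let $S$ be negative definite. Consider the classes in $W_S$ of the form $D=H+E$, with $H$ ample and $E$ effective and supported on $S$. They form an open set, which is non-empty by Lemma~\ref{lemma-prescribe}. It suffices to show that each such $D$ lies in $Z_S$. Let $D=P+N$ be its Zariski decomposition. By \eqref{S-in-Neg}, the divisor $E-N$ is supported on $\Neg(D)$, and
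\[
   (E-N)\cdot C=(P-H)\cdot C=-H\cdot C<0\qquad\text{for all }C\in\Neg(D).
\]
Lemma~\ref{lemma-negativity} gives $N\le E$. Together with \eqref{S-in-Neg}, this yields $\Neg(D)=S$.
\end{proof}

\begin{remark}\label{rem-definition}
In \cite{BKS} the Zariski chambers are introduced as the sets $Z_{\Null(P)}$, where $P$ is big and nef and $\Null(P)$ is the set of curves orthogonal to $P$. This is the same family as ours, because the sets $\Null(P)$ are exactly the negative definite sets. Indeed, for $H$ ample and $\varepsilon>0$ small, the class $P-\varepsilon H$ is big, and $\Null(P)\subset\Neg(P-\varepsilon H)$ by Lemma~\ref{lemma-zariski}(a). The converse is Lemma~\ref{lemma-prescribe} with all $d_C=0$.
\end{remark}

\section{Inclusions between chambers}\label{sect-inclusions}

We turn to Theorem~\ref{intro-inclusions}. In view of \eqref{zero-one}, its two parts are the K3 cases of the two propositions below.

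\begin{proposition}\label{prop-W-in-Z}
Let $S$ be a negative definite set on $X$. Then $W_S\subset Z_S$ if and only if every curve $C'\notin S$ for which $S\cup\{C'\}$ is negative definite is disjoint from all curves of $S$.
\end{proposition}

\begin{proof}
Assume the condition, and let $D\in W_S$. Write its Zariski decomposition as $D=P+(N_0+N')$, where $N_0$ is supported on $S$ and $N'$ has no component in $S$. If $C'$ is a component of $N'$, then $S\cup\{C'\}\subset\Neg(D)$ by \eqref{S-in-Neg}. This set is therefore negative definite, and so $N_0\cdot C'=0$. We also have $P\cdot C'=0$ and $D\cdot C'>0$. Hence
\[
   (N')^2=D\cdot N'\ge0,
\]
which forces $N'=0$. Thus $\Neg(D)=S$.

Now assume that $C'\notin S$ meets a curve $C\in S$, and that $S\cup\{C'\}$ is negative definite. Put $m=-C^2$ and $F=C+mC'$. Then $F\cdot C=m(C\cdot C'-1)\ge0$. The other curves of $S$ are not components of $F$, so they too meet $F$ non-negatively. Consequently
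\[
   D\cdot F=P\cdot F+N\cdot F\ge0
\]
for every $D\in Z_S$ with Zariski decomposition $P+N$. Apply Lemma~\ref{lemma-prescribe} to $S\cup\{C'\}$, with the value $-m-1$ on the curves of $S$ and the value $1$ on $C'$. This gives a class $D\in W_S$ with $D\cdot F=-1$, so $W_S\not\subset Z_S$.
\end{proof}

\begin{proposition}\label{prop-Z-in-W}
Let $S$ be a negative definite set on $X$. Then $\Zint_S\subset W_S$ if and only if the curves of $S$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Suppose that two distinct curves $C_1,C_2\in S$ meet. By Theorem~\ref{thm-bijection} there is a class $D\in\Zint_S$, and by Lemma~\ref{lemma-zariski}(b) we have $D+tC_2\in\Zint_S$ for all $t\ge0$. For large $t$ this class is positive on $C_1$, so it is not in $W_S$. The converse is Lemma~\ref{lemma-zariski}(a) and~(c).
\end{proof}

\begin{remark}
By Theorem~\ref{thm-bijection}, the only simple Weyl chamber that can equal $\Zint_S$ is $W_S$. So, as noted in \cite{HR}, the two propositions also yield \cite[Theorem~3]{RS}: the interior of each Zariski chamber on $X$ is a simple Weyl chamber if and only if no two distinct curves that meet form a negative definite set.
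\end{remark}

\section{Examples}\label{sect-examples}

To finish the proof of Theorem~\ref{intro-equality} we need one surface of each kind. Both types of example below are mentioned in \cite{BF}, where surfaces of Picard number three are also worked out in detail.

\paragraph{A surface where the decompositions differ.}
The smooth quartic
\[
   x_0^4-x_1^4=x_2^4-x_3^4
\]
in $\mathbb P^3$ is a K3 surface. It contains the lines $\{x_0=x_1,\ x_2=x_3\}$ and $\{x_0=x_1,\ x_2=-x_3\}$. These are $(-2)$-curves that meet transversally in the single point $(1:1:0:0)$, so their intersection number is $1$.

\paragraph{A surface where the decompositions agree.}
By the Noether--Lefschetz theorem (see \cite{GH}), the Picard group of a very general quartic in $\mathbb P^3$ is generated by the hyperplane class. Such a K3 surface has no negative curves, so it satisfies the condition of Theorem~\ref{intro-equality}.

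\section*{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

The classical negativity lemma, which goes back to \cite{Zar}, was used in Lemma~\ref{lemma-prescribe} and Theorem~\ref{thm-bijection}. It is not needed for Theorem~\ref{intro-equality}. We include the standard proof, which appears in matrix form in \cite[Lemma~A.1]{BF}.

\begin{lemma}\label{lemma-negativity}
Let $E$ be a divisor supported on a negative definite set $T$. If $E\cdot C\le0$ for all $C\in T$, then $E$ is effective.
\end{lemma}

\begin{proof}
Write $E=E_+-E_-$, where $E_+$ and $E_-$ are effective and have no common component. Then $E_-^2=E_+\cdot E_--E\cdot E_-\ge0$, so $E_-=0$.
\end{proof}

\end{document}
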